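\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\nc}{\newcommand}
\nc{\n}{\noindent}
\nc{\Id}{\mathbf{1}}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\HH}{\mathbb H}\nc{\PP}{\mathbb P}
\nc{\ag}{\mathfrak a}\nc{\bg}{\mathfrak b}\nc{\cg}{\mathfrak c}
\nc{\ggo}{\mathfrak g}\nc{\hg}{\mathfrak h}\nc{\kg}{\mathfrak k}
\nc{\lgo}{\mathfrak l}\nc{\mg}{\mathfrak m}\nc{\ngo}{\mathfrak n}
\nc{\pg}{\mathfrak p}\nc{\rg}{\mathfrak r}\nc{\sg}{\mathfrak s}
\nc{\ug}{\mathfrak u}\nc{\vg}{\mathfrak v}\nc{\zg}{\mathfrak z}
\nc{\slg}{\mathfrak{sl}}\nc{\glg}{\mathfrak{gl}}
\nc{\sog}{\mathfrak{so}}\nc{\sug}{\mathfrak{su}}
\nc{\zz}{\mathbf z}
\nc{\ad}{\operatorname{ad}}\nc{\tr}{\operatorname{tr}}
\nc{\End}{\operatorname{End}}\nc{\Hom}{\operatorname{Hom}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
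\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem{exam}[thm]{Example}
\newtheorem{exams}[thm]{Examples}

\title[Complex product structures on reductive Lie algebras]
{Complex product structures\\ on reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\n\textbf{Abstract.} The real reductive Lie algebras that admit a complex
product structure are determined. Each simple ideal must be quasi-split,
$\slg(2k,\HH)$ or $\sog(2k+3,2k-1)$, and the only other condition concerns the
dimension of the centre. The semisimple examples are exactly the direct sums of
algebras $\slg(2n+1,\RR)$, $\sug(n+1,n)$ and $\slg(2n+1,\CC)$. On reductive
algebras of inner type, all complex product structures are found explicitly.

\smallbreak\n\textbf{MSC.} 17B20, 17B60; 53C15, 53C30

\section{Introduction}

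A \emph{complex product structure} on a real Lie algebra $\ggo$ consists of an
integrable complex structure $J$ and a splitting
\[\ggo=\ggo_+\oplus\ggo_-\]
into two subalgebras that $J$ interchanges. The splitting is recorded by the
involution $E$ equal to $\pm\Id$ on $\ggo_\pm$. Andrada and Salamon \cite{AS}
proved that such a pair $\{J,E\}$ makes the complexification of $\ggo$
hypercomplex. In their Theorems 4.1 and 4.2 they characterized the Lie algebras
concerned as the bicrossproducts of suitably matched pairs of left-symmetric
algebras. That characterization does not decide whether a given Lie algebra
occurs, and they left open whether a semisimple one can.

The reductive examples in \cite{AS} are $\glg(2n,\RR)$ and those obtained from
it by complexification, whilst $\RR\oplus\sog(3)$ is ruled out. Ivanov and
Tsanov \cite{IT} then found structures on $\slg(2n+1,\RR)$, $\sug(n+1,n)$,
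$\slg(2n+1,\CC)$ and $\ug(n,n)$. The special linear case has been studied
further by Andrada, Garrone and Tolcachier \cite{AGT}.

In this article the existence problem is solved for all real reductive Lie
algebras. Let $\zg$ be the centre of $\ggo$, and let $d(\ggo)$ be the number of
nodes of the Dynkin diagram of $\ggo^\CC$ fixed by the opposition involution.
Theorem~\ref{main} states that \emph{$\ggo$ has a complex product structure if
and only if $\dim\zg-d(\ggo)$ is even and non-negative, and every simple ideal
of $\ggo$ is quasi-split or isomorphic to $\slg(2k,\HH)$ or
$\sog(2k+3,2k-1)$.} In particular, a semisimple Lie algebra has one precisely
when it is a direct sum of the simple algebras in \cite{IT}. The structure is
not assumed to be compatible with a metric, a Cartan subalgebra or the
decomposition into ideals.

After fixing notation in \S2, we construct the structures in \S3. The method
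adapts the highest root induction used for compact hypercomplex groups by
Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and by Joyce \cite{J}. In
type $A$ it also underlies \cite{IT}.

The converse takes more work. For hypercomplex structures on compact groups,
Dimitrov and Tsanov \cite{DT} proved the necessity of the corresponding bound on
the centre (see also \cite{BGP}). There the subalgebras involved are solvable
and normalized by a Cartan subalgebra, and neither property is available here.
In \S4 we use the Koszul form to attach a Levi subalgebra to any splitting of a
complex reductive Lie algebra into two subalgebras. A complex product structure
provides a path of splittings from $E$ to $-E$. In \S5 we follow the Levi
subalgebra along such paths. Its semisimple part restricts the real form of
$\ggo$, and its centre yields the bound on $\dim\zg$.

In \S6 we turn to the structures themselves. If $[\ggo,\ggo]$ has a compact
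Cartan subalgebra, they all arise from one explicit construction
(Theorem~\ref{inner}). This may be compared with Snow's theorem \cite{Sn} that
complex structures on such algebras are regular. On $\sug(n+1,n)$, the
equivalence classes are parametrized by $2^{n-1}$ copies of $GL(n,\RR)$. We do
not classify the structures on the remaining reductive algebras. A final example
shows that this problem contains that of classifying pairs of matrices up to
simultaneous conjugation and a common scalar.

\section{Preliminaries and basic results}

Throughout, $\ggo$ is a real reductive Lie algebra with centre $\zg$,
complexification $\ug$ and conjugation $\sigma$. A prime on a Lie algebra
denotes its derived algebra. We allow $E=\pm\Id$ as a product structure, and
regard the zero algebra as having a complex product structure. The projections
onto the eigenspaces of $E$ are denoted by $\pi_\pm$. Two complex product
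structures are \emph{equivalent} if a Lie algebra isomorphism intertwines both
$J$ and $E$.

Let $J,E$ be anticommuting endomorphisms of $\ggo$ with $E^2=-J^2=\Id$. Their
\emph{pencil} is the family of pairwise complementary subspaces
\[\ug_t=\{v+tJv:v\in\ug_+\}\quad(t\in\CC),\qquad\ug_\infty=\ug_-.\]
For $t\in\RR\cup\{\infty\}$ we put $\ggo_t=\ug_t\cap\ggo$. The pencil determines
$J$ and $E$, whose eigenspaces are $\ug_{\pm i}$ and $\ug_0,\ug_\infty$. The
following is essentially contained in \cite[\S2]{AS}.

\begin{lem}
The pair $\{J,E\}$ is a complex product structure if and only if every $\ggo_t$
is a subalgebra. In this case every $\ug_t$ is a subalgebra.
\end{lem}

\begin{proof}
For $t\in\CC$, the space $\ug_t$ is the kernel of
\begin{equation}\label{qt}
q_t:\ug\longrightarrow\ug_+,\qquad q_t(v_1+Jv_2)=v_2-tv_1\quad(v_1,v_2\in\ug_+).
\end{equation}
The polynomials $q_t[v_1+tJv_1,v_2+tJv_2]$ have degree at most $3$ in $t$, and
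their cubic terms vanish exactly when $\ug_\infty$ is a subalgebra. So they
vanish identically as soon as four of the $\ug_t$ are subalgebras.
\end{proof}

\begin{exams}\label{basic}
(i) The matrices
\[J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
E_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\]
define a complex product structure on the abelian algebra $\RR^2$. Its pencil
consists of the lines $\ell_t$ spanned by $(1,t)$, together with the line
$\ell_\infty$ spanned by $(0,1)$.

\smallbreak\n(ii) If $\mathcal A$ is a real associative algebra, left
multiplication by $J_0$ and $E_0$ defines a complex product structure on
$\glg(2,\mathcal A)$, since the pencil consists of right ideals (compare
\cite[\S3]{AS}). This applies to $\glg(2k,\RR)$ and $\glg(2k,\HH)$.

\smallbreak\n(iii) Complex product structures pass to direct sums. By linear
extension, they also pass from $\ggo$ to the real algebra underlying $\ggo^\CC$.
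\end{exams}

Fix a Cartan subalgebra $\hg$ of $\ug$ and a system of positive roots. Let $w_0$
be the longest element of the Weyl group. The \emph{opposition involution}
$\iota=-w_0$ permutes the simple roots, and $d(\ggo)$ is the number that it
fixes. We set
\begin{equation}\label{delta}
\delta(\ggo)=\tr(w_0|_\hg)=\dim\zg-d(\ggo).
\end{equation}
This integer is additive over direct sums, and has the parity of $\dim\hg$, hence
of $\dim\ggo$. A simple ideal of $\ug$ of type $A_{2k}$, $A_{2k-1}$, $D_{2k+1}$
or $E_6$ contributes $0$, $1$, $2k-1$ or $2$, respectively, to $d(\ggo)$. On any
other simple ideal $\iota$ is trivial, and the contribution is the rank.

Recall that $\ggo$ is \emph{quasi-split} if $\ug$ has a $\sigma$-stable Borel
subalgebra, that is, if its Satake diagram has no black nodes. The simple
quasi-split algebras are the split ones, the complex ones, $\sug(n,n)$,
$\sug(n+1,n)$, $\sog(n+2,n)$ and $\mathfrak e_{6(2)}$.

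\begin{defi}
A real simple Lie algebra is \emph{admissible} if it is quasi-split, or
isomorphic to $\slg(2k,\HH)$ with $k\ge1$, or to $\sog(2k+3,2k-1)$ with
$k\ge2$.
\end{defi}

\begin{lem}\label{satake}
A real simple Lie algebra is admissible if and only if no connected component of
the black part of its Satake diagram is mapped to itself by $\iota$.
\end{lem}

\begin{proof}
Both conditions hold if there are no black nodes. Both fail if there are black
nodes and $\iota$ is trivial, or if the algebra is compact. The other cases are
read from \cite[Ch.~X, Table~VI]{He}.

The black nodes of $\slg(m,\HH)$ are those numbered $1,3,\dots,2m-1$, and they
include the middle node exactly when $m$ is odd. For $\sug(p,q)$ with $p-q\ge2$,
and for $\mathfrak e_{6(-14)}$ and $\mathfrak e_{6(-26)}$, the black part is
connected. In type $D_{2k+1}$ with $k\ge2$, the first node of $\sog^*(4k+2)$ is
black and fixed by $\iota$. Finally, the black part of $\sog(2k+1+m,2k+1-m)$ is
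connected for $m\ge3$, whereas for $m=2$ it consists of the two non-adjacent
nodes that $\iota$ interchanges.
\end{proof}

\section{Complex product structures from highest roots}

Let $\beta$ be the highest root of a simple ideal of $\ug$. The eigenspaces of
its coroot $\beta^\vee$ give a grading $\ug=\ug^{-2}\oplus\dots\oplus\ug^2$, in
which $\ug^{\pm2}$ are the root spaces of $\pm\beta$. Suppose that these two
root spaces are $\sigma$-stable; we then call $\beta$ \emph{real}. In this case
\begin{equation}\label{wolf}
\ggo=\sg\oplus\cg\oplus\mg,
\end{equation}
where $\sg\cong\slg(2,\RR)$ is generated by $\ggo\cap\ug^{\pm2}$, the reductive
algebra $\cg$ is the centralizer of $\sg$, and
$\mg=\ggo\cap(\ug^1\oplus\ug^{-1})$. The element $w_0$ is the product of the
reflection in $\beta$ and the longest element for $\cg$, because this product
makes every positive root negative. Therefore
\begin{equation}\label{plusone}
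\delta(\cg)=\delta(\ggo)+1.
\end{equation}

An isomorphism $\phi:\slg(2,\RR)\to\sg$ identifies $\mg$ with $M\otimes\RR^2$
for some $\cg$-module $M$. Let $\pg_t\subset\slg(2,\RR)$ be the stabilizer of
$\ell_t$, and $\ngo_t$ its nilradical. The normalizer of $\phi(\ngo_t)$ in
$\ggo$ is a parabolic subalgebra. It and its nilpotent radical are
\begin{equation}\label{par}
\phi(\pg_t)\oplus\cg\oplus(M\otimes\ell_t)\quad\text{and}\quad
\phi(\ngo_t)\oplus(M\otimes\ell_t).
\end{equation}
This is clear from the grading when $t=0$, and follows for other $t$ by
conjugation. We use the same notation in $\ug$ when $t$ is complex.

\begin{lem}\label{extend}
Suppose that $\rg=\sg\oplus\cg$ has a complex product structure whose pencil
satisfies
\begin{equation}\label{between}
\phi(\ngo_t)\subset\rg_t\subset\phi(\pg_t)\oplus\cg.
\end{equation}
Extend it by $J=\ad\phi(J_0)$ and $E=\ad\phi(E_0)$ on $\mg$. The result is a
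complex product structure on $\ggo$.
\end{lem}

\begin{proof}
The new pencil is $\ggo_t=\rg_t\oplus(M\otimes\ell_t)$. This is the sum of a
subalgebra of the parabolic algebra in (\ref{par}) and its nilpotent radical, so
it is a subalgebra.
\end{proof}

\begin{thm}\label{exist}
If every simple ideal of $\ggo$ is admissible and $\delta(\ggo)$ is even and
non-negative, then $\ggo$ has a complex product structure.
\end{thm}

\begin{proof}
We use induction on $\dim\ggo$, together with Examples~\ref{basic}. If $\ggo$ is
abelian, it is a sum of copies of $\RR^2$.

If $\slg(2k,\HH)$ is an ideal, then $\zg\ne0$ by (\ref{delta}). So
$\ggo=\glg(2k,\HH)\oplus\ggo_1$ with $\delta(\ggo_1)=\delta(\ggo)$, and
induction applies to $\ggo_1$. If $\ggo$ has a complex simple ideal, write it as
$\kg^\CC$ with $\kg$ split. Then $\dim\zg\ge2d(\kg)$, so
$\ggo=(\kg\oplus\RR^{d(\kg)})^\CC\oplus\ggo_1$ with
$\delta(\ggo_1)=\delta(\ggo)$. Induction applies to both
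$\kg\oplus\RR^{d(\kg)}$ and $\ggo_1$.

Otherwise, choose any simple ideal. If it is quasi-split, its highest root with
respect to $\sigma$-stable Borel and Cartan subalgebras is real, and its
intersection with $\cg$ is quasi-split. If it is $\sog(2k+3,2k-1)$, we obtain
(\ref{wolf}) by taking for $\sg$ a simple ideal of $\sog(2,2)$. The intersection
with $\cg$ is then $\slg(2,\RR)\oplus\sog(2k+1,2k-3)$. As
$\sog(5,1)\cong\slg(2,\HH)$, the simple ideals of $\cg$ are admissible in either
case.

By (\ref{plusone}), $\cg$ has a non-zero central element $Z$. Write
$\cg=\RR Z\oplus\ggo_1$ as a sum of ideals, so that
$\delta(\ggo_1)=\delta(\ggo)$. By induction $\ggo_1$ has a complex product
structure. The direct sum structure on
$\sg\oplus\cg\cong\glg(2,\RR)\oplus\ggo_1$ satisfies (\ref{between}), and
Lemma~\ref{extend} extends it to $\ggo$.
\end{proof}

\section{Levi subalgebras from double Lie algebras}

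In this section $\ug$ is any complex reductive Lie algebra, and $E$ is a complex
linear involution whose eigenspaces $\ug_\pm$ are subalgebras. Let $U$ be the
group of inner automorphisms of $\ug$, whose Lie algebra we identify with
$\ug'$. Let $U_\pm$ be the subgroups generated by $\exp\ad\ug_\pm$, and $B$ the
Killing form.

\begin{defi}
The \emph{Koszul element} $z=z(E)\in\ug'$ is defined by
\[B(z,x)=\tr(\pi_+\circ\ad x),\qquad x\in\ug.\]
\end{defi}

The right-hand side is the analogue for product structures of Koszul's form
\cite{K}; see \cite{AMT} for its use in para-K\"ahler geometry. Since
$\tr\ad x=0$, we have $z(-E)=-z(E)$.

Fix opposite Borel subalgebras $\bg^\pm$ meeting in $\hg$. For a weight $\mu$ of
$U$, let $h_\mu\in\hg\cap\ug'$ be its dual under $B$.

\begin{prop}\label{koszul}
The element $z$ is conjugate to $h_\mu$ for some dominant integral weight $\mu$,
and its centralizer is $E$-invariant. If $z=0$, then $g\ug_+\oplus\ug_-=\ug$ for
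every $g\in U$.
\end{prop}

\begin{proof}
Consider the regular function $f(g)=\det(\pi_+g|_{\ug_+})$ on $U$. It satisfies
$f(1)=1$ and
\begin{equation}\label{semi}
f(bga)=f(b)f(g)f(a),\qquad a\in U_+,\ b\in U_-.
\end{equation}
Since $U_-U_+$ contains a neighbourhood of $1$, any regular function with the
same equivariance is a multiple of $f$. This applies to each Peter--Weyl
component of $f$, so only one component is non-zero. Thus $f(g)=\tr(T\rho(g))$,
where $\rho$ is an irreducible representation, of highest weight $\mu$ say, and
$T$ is an endomorphism. Where $f\ne0$, define $\gamma(g)\in\ug'$ by
\[B(\gamma(g),x)=\tr(T\rho(g)\rho(x))/f(g),\qquad x\in\ug'.\]
This is the derivative of $\log f$ along the left-invariant field $x$. We have
$\gamma(1)=z$, and $\gamma(ba)=a^{-1}z$ by (\ref{semi}). Hence every invariant
polynomial is constant on the image of $\gamma$.

Let $P$ be the projection onto the highest weight line along the other weight
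spaces. Then
\begin{equation}\label{P}
\rho(x)P=B(h_\mu,x)P\quad(x\in\bg^+),\qquad
P\rho(x)=B(h_\mu,x)P\quad(x\in\bg^-).
\end{equation}
By irreducibility, some $Y=\rho(g_1)P\rho(g_2)$ has $\tr(TY)\ne0$. Now $P$ is a
limit of scalar multiples of elements of $\rho(\exp\ad\hg)$. So the element
$\gamma_\infty$ defined by $B(\gamma_\infty,x)=\tr(TY\rho(x))/\tr(TY)$ is a
limit of values of $\gamma$. By (\ref{P}), $g_2\gamma_\infty-h_\mu$ is
orthogonal to $\bg^-$, so lies in $(\bg^-)'$. Invariant polynomials therefore
take the same values at $z$ and $h_\mu$. After conjugating $\bg^\pm$, we may
assume that $h_\mu$ is the semisimple part of $z$. If $z=0$, then $\mu=0$ and
$f\equiv1$, which proves the last assertion.

Next we show that $z=h_\mu$. For left-invariant fields $x,y$ we have
\[B(x\gamma,y)-B(y\gamma,x)=B(\gamma,[x,y]),\]
where $x\gamma$ denotes the derivative of $\gamma$. Evaluate this at $g$, with
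$x=\gamma(g)$. The right-hand side vanishes. So does the second term, because
$B(\gamma,\gamma)$ is the constant $c=B(h_\mu,h_\mu)$. Thus $\gamma$ is constant
along the integral curves of the vector field it defines. It follows that
$\gamma(\exp\tau z)=z$ and $f(\exp\tau z)=e^{c\tau}$ for small $\tau$, whence
\[\tr\big(Te^{\tau\rho(z)}\rho(x)\big)=e^{c\tau}B(z,x)
=\tr\big(T\rho(x)e^{\tau\rho(z)}\big).\]
The second equality comes from the first on replacing $x$ by $e^{-\tau\ad z}x$.
The number $c$ is a simple eigenvalue of $\rho(h_\mu)$, with spectral projection
$P$. Comparing coefficients of $e^{c\tau}$ gives $\tr(TP)=1$ and
\[\tr(TP\rho(x))=B(z,x)=\tr(T\rho(x)P).\]
By (\ref{P}), $z-h_\mu$ is orthogonal to both $\bg^+$ and $\bg^-$, so it is
zero.

Finally, the restrictions of $B(z,\cdot)$ to $\ug_+$ and $\ug_-$ are the traces
of their representations on $\ug_+$ and $\ug/\ug_-$. Both subalgebras are
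therefore isotropic for
\begin{equation}\label{omega}
\omega(x,y)=B(z,[x,y]).
\end{equation}
So $\omega(Ex,Ey)=-\omega(x,y)$, and $E$ preserves the kernel of $\omega$, which
is the centralizer of $z$.
\end{proof}

The centralizer of $z$ is a Levi subalgebra with a product structure, so the
construction can be repeated. Put $\lgo_0=\ug$, let $z_j$ be the Koszul element
of $E|_{\lgo_{j-1}}$, and let $\lgo_j$ be its centralizer in $\lgo_{j-1}$. The
dimension drops until $z_j=0$. We write
\[\zz(E)=(z_1,\dots,z_N),\qquad N=\dim\ug,\]
and call $\lgo=\lgo_N$ the \emph{core} of $E$. The $z_j$ commute, and each is a
real combination of coroots, so is semisimple with real eigenvalues on $\ug$.
Their common centralizer is $\lgo$, and $z(E|_\lgo)=0$. The construction
commutes with linear and antilinear automorphisms, and $\zz(-E)=-\zz(E)$.

Let $\Pi$ be the third homotopy group of the simply connected group of $\lgo$.
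It is free abelian, with one canonical generator for each simple ideal, given by
the $SU(2)$ of a long root. A linear automorphism of $\lgo$ permutes these
generators as it permutes the ideals. So does an antilinear one, because the
conjugation of a compact form acts trivially on $\Pi$. The next argument is of
the kind used by Onishchik \cite{On} for factorizations of Lie groups.

\begin{lem}\label{core}
The algebra $\lgo'$ is $E$-invariant, and the subalgebras $\lgo'\cap\ug_\pm$ are
semisimple. The third homotopy groups of their simply connected groups have
images $\Pi_\pm$ satisfying $\Pi=\Pi_+\oplus\Pi_-$.
\end{lem}

\begin{proof}
Let $\tilde L$ and $\tilde L_\pm$ be the simply connected groups of $\lgo$ and
$\lgo\cap\ug_\pm$. By the last part of Proposition~\ref{koszul}, all orbits of
the two-sided action of $\tilde L_-\times\tilde L_+$ on $\tilde L$ are open. The
action is thus transitive with discrete stabilizers. So multiplication
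$\tilde L_-\times\tilde L_+\to\tilde L$ is a covering, hence a diffeomorphism.

A simply connected complex Lie group retracts onto a compact form of a maximal
semisimple subgroup. The top degree of its homology is therefore the complex
dimension of that subgroup. Consequently, maximal semisimple subalgebras of
$\lgo\cap\ug_+$ and $\lgo\cap\ug_-$ have dimensions adding up to $\dim\lgo'$.
They lie in $\lgo'$ and meet trivially, so their sum is $\lgo'$. The
diffeomorphism also gives the splitting of $\Pi$.
\end{proof}

\begin{lem}\label{vary}
Let $E_\tau$ be a smooth family of product structures on $\ug$, parametrized by
a connected manifold.
\begin{enumerate}
\item[(i)] The sequences $\zz(E_\tau)$ lie in one $U$-orbit. They vary smoothly,
and holomorphically if $E_\tau$ does.
\item[(ii)] If $\ug_+$ is independent of $\tau$, they lie in one $U_+$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
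(i) The element $z(E_\tau)$ is linear in $E_\tau$. By
Proposition~\ref{koszul}, it is semisimple and each invariant polynomial takes
only countably many values on it. So it stays in one orbit. Locally
$z(E_\tau)=g_\tau z(E_{\tau_0})$, where $g_\tau\in U$ is as regular as $E_\tau$.
If $z(E_{\tau_0})\ne0$, apply induction on dimension to the family
$g_\tau^{-1}E_\tau g_\tau$ on its centralizer.

(ii) We may assume that $\tau$ runs over an interval. By (i), $\dot z=[x,z]$ for
some $x$. The restriction of $B(z,\cdot)$ to $\ug_+$ does not depend on $\tau$,
so $\omega(x,\ug_+)=0$ in the notation of (\ref{omega}). As $\ug_\pm$ are
isotropic, $\pi_-x$ lies in the kernel of $\omega$. Thus $\dot z=[\pi_+x,z]$.
Choosing $x$ smoothly and integrating, we can take $g_\tau\in U_+$ in the proof
of (i). The family $g_\tau^{-1}E_\tau g_\tau$ still has constant
$(+1)$-eigenspace, and induction applies again.
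\end{proof}

\section{Obstructions and the classification}

Suppose now that $\ggo$ has a complex product structure $\{J,E\}$. For distinct
$t,s\in\CC\PP^1$, let $E_{ts}$ be $\Id$ on $\ug_t$ and $-\Id$ on $\ug_s$. This
is a holomorphic family of product structures over a connected manifold, with
$E_{0\infty}=E$ and $E_{st}=-E_{ts}$. Write $\zz_{ts}=\zz(E_{ts})$, let
$\lgo_{ts}$ be the core, and omit the subscripts when $(t,s)=(0,\infty)$.

Choose a real linear combination $\zeta$ of the entries of $\zz$ whose
centralizer is $\lgo$. The stabilizer $L$ of $\zeta$ in $U$ is connected, being
the centralizer of a torus, and it is also the stabilizer of $\zz$. Since $E$
commutes with $\sigma$, we have $\zeta\in\ggo$. Moreover $\ad\zeta$ is
diagonalizable over $\RR$. We can therefore choose a maximally split Cartan
subalgebra of $\ggo$ containing $\zeta$, with complexification $\hg$, and an
ordering of the roots that defines the Satake diagram and makes $\zeta$
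dominant. Let $\Theta$ be the set of simple roots vanishing on $\zeta$. It
contains all the black nodes, and its connected components correspond to the
simple ideals of $\lgo$.

By Lemma~\ref{vary}(i), some $w\in U$ takes $\zz$ to $\zz_{\infty0}=-\zz$. The
dominant elements $\zeta$ and $-w_0\zeta$ are then conjugate, hence equal. So
$\iota\Theta=\Theta$, and after multiplying $w$ by an element of $L$ we may
assume that it represents $w_0$.

\begin{prop}\label{swap}
The automorphism $w$ interchanges $\Pi_+$ and $\Pi_-$. Consequently, no
connected component of $\Theta$ is mapped to itself by $\iota$.
\end{prop}

\begin{proof}
Choose a path $E_\tau$ in the family $E_{ts}$ from $E$ to $-E$. Since $L$ is
connected, there is a path $g_\tau$ in $U$ from $1$ to $w$ with
$g_\tau\zz=\zz(E_\tau)$. The product structures $g_\tau^{-1}E_\tau g_\tau$ all
have core $\lgo$, and they join $E$ to $-w^{-1}Ew$. By Lemma~\ref{core}, their
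eigenspaces in $\lgo'$ form continuous paths of semisimple subalgebras from
$\lgo'\cap\ug_\pm$ to $w^{-1}(\lgo'\cap\ug_\mp)$.

A semisimple subalgebra is rigid: every nearby subalgebra of the same dimension
is conjugate to it by an inner automorphism \cite{Ri}. Hence
$\Pi_\pm=w^{-1}\Pi_\mp$, and $w$ has trace zero on $\Pi$. This trace is the
number of simple ideals of $\lgo$ that $w$ preserves.
\end{proof}

To obtain the bound on the centre, let $\ag$ be the centre of $\lgo$. Since
$w^2\in L$, the element $w$ acts on $\ag$ as an involution, whose fixed subspace
we denote by $\ag^w$. Proposition~\ref{swap} shows that $w_0$ has trace zero on
$\hg\cap\lgo'$, so
\begin{equation}\label{trace}
\delta(\ggo)=2\dim\ag^w-\dim\ag.
\end{equation}

Given $(t,s)$, choose $g\in U$ with $g\zz=\zz_{ts}$. Let
$\kappa_{ts}:\lgo_{ts}\to\ag$ be $g^{-1}$ followed by the projection along
$\lgo'$. This map is independent of $g$, because $L$ is connected. It depends
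holomorphically on $(t,s)$, and $\kappa_{st}=w\kappa_{ts}$. Let $\kg_t$ be the
normalizer of $\ug_t$ in $\ug$, and put
\[A_t=\kappa_{ts}(\ug_t\cap\lgo_{ts}),\qquad
R_t=\kappa_{ts}(\kg_t\cap\lgo_{ts}).\]
By Lemma~\ref{vary}(ii), the subspaces $A_t\subset R_t$ do not depend on $s$. By
Lemma~\ref{core}, $E_{ts}$ induces an involution of $\ag$, with eigenspace
decomposition
\begin{equation}\label{AA}
\ag=A_t\oplus wA_s,\qquad t\ne s.
\end{equation}
In particular, $A_t$ has dimension $\frac12\dim\ag$ and depends holomorphically
on $t$.

Normalizers are algebraic subalgebras. So $R_t$ is the sum of $\zg^\CC$ and the
Lie algebra of a subtorus of $L/[L,L]$, and there are only countably many
possibilities for it. Fix a subspace $R$ that equals $R_t$ for uncountably many
real $t$. The identity theorem gives
\begin{equation}\label{AR}
A_s\subset R\quad\text{for every }s\in\CC\PP^1.
\end{equation}

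\begin{prop}\label{centre}
We have $\delta(\ggo)\ge0$.
\end{prop}

\begin{proof}
Outside a finite set of values of $t$, the spaces $\kg_t$ form a holomorphic
vector bundle. Choose $t_0\in\RR$ outside this set with $R_{t_0}=R$. We claim
that
\begin{equation}\label{claim}
R\subset A_{t_0}+\ag^w.
\end{equation}

Let $r\in R$. Fix $s_0\ne t_0$, and write $r=\kappa_{t_0s_0}(y_0)$ with
$y_0\in\kg_{t_0}\cap\lgo_{t_0s_0}$. Extend $y_0$ to a holomorphic section
$y(t)\in\kg_t$ near $t_0$. For distinct $t,s$ near $t_0$, define $x(t,s)\in\ug$
by
\[x(t,s)\equiv y(t)\pmod{\ug_t},\qquad x(t,s)\equiv y(s)\pmod{\ug_s}.\]
If $\eta(t)=q_t(y(t))$, with $q_t$ as in (\ref{qt}), then $x=v_1+Jv_2$ where
\[v_1=\frac{\eta(t)-\eta(s)}{s-t},\qquad v_2=\eta(t)+tv_1.\]
So $x$ is symmetric in $t,s$ and extends holomorphically across $t=s$.

The element $x(t,s)$ normalizes both $\ug_t$ and $\ug_s$. Its one-parameter
group therefore fixes $\zz_{ts}$, which means that $x(t,s)\in\lgo_{ts}$. Put
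$\xi(t,s)=\kappa_{ts}(x(t,s))$. This is the $\ag$-component of an element of
$\hg$ conjugate to the semisimple part of $x(t,s)$. Since the quotient map of
$\hg$ by the Weyl group is proper, $\xi$ is bounded near $(t_0,t_0)$. It thus
extends holomorphically across $t=s$. From $\xi(s,t)=w\xi(t,s)$ we obtain
$\xi(t_0,t_0)\in\ag^w$.

For $s\ne t_0$, Lemma~\ref{vary}(ii) provides an element $a$ of the group
generated by $\exp\ad\ug_{t_0}$ such that $a\zz_{t_0s_0}=\zz_{t_0s}$. Then
$ay_0\in\lgo_{t_0s}$ and $\kappa_{t_0s}(ay_0)=r$. As $y_0$ normalizes
$\ug_{t_0}$,
\[ay_0\equiv y_0\equiv x(t_0,s)\pmod{\ug_{t_0}}.\]
Hence $r-\xi(t_0,s)\in A_{t_0}$. Letting $s\to t_0$ proves (\ref{claim}).

Now $w$ acts as $-\Id$ on $\ag/\ag^w$. So (\ref{AA}), (\ref{AR}) and
(\ref{claim}) give
\[\ag=A_{t_0}+A_s+\ag^w=A_{t_0}+\ag^w.\]
Thus $\dim\ag^w\ge\frac12\dim\ag$, and the result follows from (\ref{trace}).
\end{proof}

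\begin{thm}\label{main}
A real reductive Lie algebra $\ggo$ with centre $\zg$ admits a complex product
structure if and only if both of the following hold:
\begin{enumerate}
\item[(i)] every simple ideal of $\ggo$ is quasi-split, or isomorphic to
$\slg(2k,\HH)$ with $k\ge1$, or to $\sog(2k+3,2k-1)$ with $k\ge2$;
\item[(ii)] $\dim\zg-d(\ggo)$ is even and non-negative.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{exist}. Suppose that a structure exists. If $\iota$
preserved a component of the black part of the Satake diagram, it would preserve
the component of $\Theta$ containing it. Proposition~\ref{swap} excludes this,
so Lemma~\ref{satake} gives (i). Since $\dim\ggo$ is even, so is $\delta(\ggo)$,
and Proposition~\ref{centre} gives (ii).
\end{proof}

\begin{cor}
A real semisimple Lie algebra admits a complex product structure if and only if
each of its simple ideals is isomorphic to one of $\slg(2n+1,\RR)$,
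$\sug(n+1,n)$, $\slg(2n+1,\CC)$, with $n\ge1$.
\end{cor}

\begin{proof}
When $\zg=0$, condition (ii) says that every simple ideal of $\ug$ has type
$A_{2n}$. Condition (i) then says that $\ggo$ is quasi-split.
\end{proof}

\begin{rems}
(i) A reductive algebra with a compact simple ideal never has a complex product
structure, whatever its other ideals. The case $\RR\oplus\sog(3)$ is treated in
\cite[\S6]{AS}.

\smallbreak\n(ii) The first condition cannot be detected by the hypercomplex
structure on the complexification. For $p+q$ odd, the complexification of
$\sug(p,q)$ is always hypercomplex \cite{IT}, but $\sug(p,q)$ has a complex
product structure only if $|p-q|=1$.
\end{rems}

\section{Complex product structures on algebras of inner type}

We say that $\ggo$ has \emph{inner type} if $\ggo'$ has a compact Cartan
subalgebra. The algebras $\slg(2k,\HH)$ and $\sog(2k+3,2k-1)$ do not. By
Theorem~\ref{main}, an algebra of inner type with a complex product structure is
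therefore quasi-split. For a quasi-split algebra, with $\sigma$-stable Cartan
and Borel subalgebras $\hg\subset\bg$, inner type means that $\sigma$ permutes
the roots as $-w_0$ does.

\subsection{Standard structures}

Let $\ggo$ be quasi-split of inner type, and choose such a pair $\hg\subset\bg$.
Starting from $\cg_0=\ggo$, apply (\ref{wolf}) repeatedly to obtain
\[\cg_{j-1}=\sg_j\oplus\cg_j\oplus\mg_j,\qquad j=1,\dots,m,\]
with $\cg_m$ abelian. The successive highest roots $\beta_j$ form Kostant's
cascade, called the stem in \cite{DT}. They are orthogonal and $w_0$ is the
product of their reflections, so they are indeed all real. Now choose
\begin{enumerate}
\item[(a)] isomorphisms $\phi_j:\slg(2,\RR)\to\sg_j$ with
$\phi_j(E_0)=\beta_j^\vee$;
\item[(b)] linearly independent elements $Z_1,\dots,Z_m$ of $\cg_m$, a
complement $\vg$ to their span, and a complex product structure on the abelian
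algebra $\vg$.
\end{enumerate}
Extend $\phi_j$ to $\glg(2,\RR)$ by $\phi_j(\Id)=Z_j$. This identifies
\[\rg=\sg_1\oplus\dots\oplus\sg_m\oplus\cg_m\]
with the direct sum of $\vg$ and $m$ copies of $\glg(2,\RR)$, so $\rg$ acquires
a complex product structure. Lemma~\ref{extend} extends it over
$\mg_m,\dots,\mg_1$ in turn. We call the resulting structures on $\ggo$
\emph{standard}.

\begin{thm}\label{inner}
Every complex product structure on a real reductive Lie algebra of inner type is
standard. In particular, $\ggo_+$ and $\ggo_-$ are solvable.
\end{thm}

For the proof, say that a complex product structure has \emph{Borel type} if
there are Borel subalgebras $\bg_t$ of $\ug$, depending holomorphically on
$t\in\CC\PP^1$, such that $\bg_t'\subset\ug_t\subset\bg_t$. They are then
unique, so $\sigma\bg_t=\bg_{\bar t}$. They are also pairwise opposite, since
$\bg_t+\bg_s=\ug$.

\begin{lem}\label{borel}
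If $\ggo$ has inner type, every complex product structure on it has Borel type.
\end{lem}

\begin{proof}
We use the notation of \S5. The maps $\sigma$ and $w$ induce the same
permutation of the simple ideals of $\lgo$, so they agree on $\Pi$. But $\sigma$
preserves $\Pi_\pm$, and $w$ interchanges them. Thus $\Pi=0$ and
$\lgo=\ag=\hg$.

For real $t,s$, the map $\kappa_{ts}$ commutes with $\sigma$, so $R$ is
$\sigma$-stable. Now $R$ is spanned by $\zg^\CC$ and certain rational
combinations of coroots, and $\sigma=-w_0$ on the latter. So $wR=R$, and
(\ref{AA}) and (\ref{AR}) force $R=\hg$. In other words, $\lgo_{ts}$ normalizes
$\ug_t$ for uncountably many $t$ and all $s\ne t$. By the identity theorem, it
does so for all $(t,s)$.

If $g\zz=\zz_{ts}$, then $g^{-1}\ug_t$ is therefore the sum of $A_t$ and the
root spaces of a closed set $\Psi$ of roots. By continuity, $\Psi$ is
independent of $(t,s)$. Since $gw\zz=\zz_{st}$, the set of roots of
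$g^{-1}\ug_s$ is $w_0\Psi$, which must be the complement of $\Psi$. Taking
$(t,s)=(0,\infty)$ shows that $\Psi$ is $\sigma$-stable, so $w_0\Psi=-\Psi$.
Hence $\Psi$ is a positive system, and we can take $\bg_t=\ug_t+\lgo_{ts}$.
\end{proof}

\begin{lem}\label{peel}
Consider a structure of Borel type on a reductive algebra $\ggo$. Let $\beta$ be
the highest root of a $\sigma$-stable simple ideal of $\ug$, with respect to
$\bg_0$ and $\hg=\bg_0\cap\bg_\infty$. Then the structure arises by
Lemma~\ref{extend} from one of Borel type on $\sg\oplus\cg$, with
$\phi(E_0)=\beta^\vee$.
\end{lem}

\begin{proof}
The highest root spaces of this ideal with respect to the $\bg_t$ form a
holomorphic line bundle on $\CC\PP^1$. It is spanned by a nowhere zero
polynomial $\nu(t)$, of degree $k$ say, whose leading coefficient spans the
fibre at $\infty$. As the $\bg_t$ are pairwise opposite, $B$ pairs any two
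distinct fibres non-trivially. Therefore
\begin{equation}\label{degree}
B(\nu(t),\nu(s))=c(t-s)^k,\qquad c\ne0.
\end{equation}

Write $\nu=\nu_0+t\nu_1+\cdots$. All the $\nu(t)$ lie in one adjoint orbit, so
\[\nu_1\in[\ug,\nu_0]=\CC\beta^\vee\oplus\ug^1\oplus\ug^2.\]
For $v\in\ug_+$ we have $[v+tJv,\nu(t)]\in\CC\nu(t)$. Differentiating at $t=0$,
\[[Jv,\nu_0]+[v,\nu_1]\in\CC\nu_0+\CC\nu_1.\]
Recall that $\ug_+\subset\ug^0\oplus\ug^1\oplus\ug^2$. If $\nu_1$ lay in
$\ug^1\oplus\ug^2$, then so would $[Jv,\nu_0]$ and $[v,\nu_0]$, and hence all of
$[\ug,\nu_0]$. This is false, so $B(\nu_1,\nu_1)\ne0$. Comparing coefficients of
$ts$ in (\ref{degree}) gives $k=2$.

Thus $\nu_2$ spans $\ug^{-2}$. Using tangency to the orbit at $\infty$ as well,
we find $\nu_1\in[\ug,\nu_0]\cap[\ug,\nu_2]=\CC\beta^\vee$. It follows that
$t\mapsto\CC\nu(t)$ is an isomorphism onto the conic of nilpotent lines in
$\sg^\CC$. There is a unique isomorphism $\phi:\slg(2,\CC)\to\sg^\CC$ with
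$\phi(\ngo_t)=\CC\nu(t)$. It is real by uniqueness, and $\phi(E_0)=\beta^\vee$.

The parabolic subalgebra in (\ref{par}) contains $\bg_t$, so its nilpotent
radical lies in $\bg_t'\subset\ug_t$. Hence each of $\ug_t$ and $\bg_t$ is the
direct sum of $M\otimes\ell_t$ and its intersection with $(\sg\oplus\cg)^\CC$.
These intersections give a structure of Borel type satisfying (\ref{between}).
Since the pencil determines $J$ and $E$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inner}]
By Lemma~\ref{borel} and repeated use of Lemma~\ref{peel}, the structure is
extended from one on $\rg$, using isomorphisms $\phi_j$ as in (a). Let
$P_j:\rg\to\slg(2,\RR)$ be the projection onto $\sg_j$ followed by
$\phi_j^{-1}$. From (\ref{between}),
\begin{equation}\label{last}
\phi_j(\ngo_t)\subset\rg_t,\qquad P_j(\rg_t)\subset\pg_t.
\end{equation}

Let $e_j,h_j,f_j$ be the images under $\phi_j$ of the usual basis of
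$\slg(2,\RR)$. The first inclusion says that $e_j\in\rg_+$, $f_j\in\rg_-$ and
$e_j-th_j-t^2f_j\in\rg_t$. Comparing powers of $t$,
\[Je_j=-\pi_-h_j,\qquad J\pi_+h_j=f_j.\]
These relations mean that the extension of $\phi_j$ to $\glg(2,\RR)$ defined by
$Z_j=Eh_j$ commutes with $J$ and $E$. An idempotent with image $\ell_t$ has the
form $\frac12(\Id+X)$ with $X\in\pg_t$, so $Z_j+\phi_j(X)\in\rg_t$. By
(\ref{last}), $P_iZ_j\in\pg_t$ for all $i$ and $t$. Thus $P_iZ_j=0$, and
$Z_j\in\cg_m$.

It remains to find $\vg$. Taking the trace-free part is an isomorphism
$\glg(2,\RR)_+\to\pg_0$. So there is a unique linear map
$\tilde P_j:\rg\to\glg(2,\RR)$ that commutes with $J,E$ and whose trace-free
part agrees with $P_j$ on $\rg_+$. Let $D$ be the difference between this
trace-free part and $P_j$. For $v\in\rg_+$ and all $t$, we have
$tD(Jv)=D(v+tJv)\in\pg_t$, so $D=0$. The common kernel $\vg$ of the $\tilde P_j$
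is therefore contained in $\cg_m$, and it is invariant under $J$ and $E$.
Finally, $\tilde P_i\phi_j$ is the identity for $i=j$ and zero otherwise, as one
sees on $\glg(2,\RR)_+$. Hence
$\rg=\vg\oplus\bigoplus_j\phi_j(\glg(2,\RR))$, as required.
\end{proof}

Ivanov and Tsanov \cite{IT} constructed a family of structures on $\sug(n+1,n)$
depending on a basis of $\cg_n$. We can now give the full set of equivalence
classes.

\begin{cor}
The equivalence classes of complex product structures on $\sug(n+1,n)$ are in
bijection with $\{\pm1\}^{n-1}\times GL(n,\RR)$.
\end{cor}

\begin{proof}
Use the Hermitian form $\sum_jx_j\bar y_{2n+2-j}$. All $\sigma$-stable pairs
$\hg\subset\bg$ are conjugate under the real group, so we may take the diagonal
and upper triangular matrices. Then $m=n=\dim\cg_n$, and $\cg_n$ consists of
imaginary diagonal matrices. The map $\phi_j$ is determined by $e_j$, whose only
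non-zero entry is $i\lambda_j$ in position $(j,2n+2-j)$, with
$\lambda_j\in\RR\setminus\{0\}$.

A standard structure is thus given by the $\lambda_j$ and a basis
$Z_1,\dots,Z_n$ of $\cg_n$. It determines these data, since
$\phi_j(\ngo_t)=\ggo_t\cap\sg_j$ and $Z_j=Eh_j$. An equivalence between two such
structures preserves $\bg_0$ and $\bg_\infty$. So it is conjugation by a
diagonal element of $U(n+1,n)$, possibly followed by complex conjugation. The
former fixes each $Z_j$ and multiplies the $\lambda_j$ by arbitrary positive
numbers. The latter changes the signs of all $\lambda_j$ and $Z_j$. Each class
therefore has exactly one representative with $\lambda_1=1$ and every
$\lambda_j=\pm1$.
\end{proof}

\subsection{Examples of outer type}

The first example shows why the proof of Theorem~\ref{main} could not treat the
simple ideals one at a time.

\begin{exam}
The algebra $\ggo=(\glg(n+1,\RR)\oplus\glg(n,\RR))/\RR(\Id,\Id)$ acts on
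$V=\Hom(\RR^{n+1},\RR^n)$. Let $F_1,F_2\in V$ omit the last and the first
coordinate respectively. Only scalar pairs of matrices intertwine both maps of
this Kronecker pair, and $\dim\ggo=2\dim V$. So $x\mapsto(xF_1,xF_2)$ identifies
$\ggo$ with $V\oplus V$. Put $J(a,b)=(-b,a)$ and $E(a,b)=(-a,b)$. Then $\ggo_t$
is the stabilizer of $F_1+tF_2$, so $\{J,E\}$ is a complex product structure.
Each $F_1+tF_2$ is surjective, and hence each $\ggo_t$ projects onto the whole
of the ideal $\slg(n,\RR)$.
\end{exam}

The second shows what a classification of the structures on all reductive
algebras would have to contain.

\begin{exam}
Let $k\ge2$ and $\ggo=\glg(2k,\RR)\oplus\RR^2$, where
$\glg(2k,\RR)=\End(\RR^2\otimes\RR^k)$. Given an injective linear map
$\psi:\RR^2\to\slg(k,\RR)$, transport the direct sum structure of
Examples~\ref{basic} by the linear map $(X,v)\mapsto(X+\Id\otimes\psi(v),v)$.
The new pencil is
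\[\ggo_t=\{(X+\Id\otimes\psi(v),v):
\operatorname{im}X\subset\ell_t\otimes\RR^k,\ v\in\ell_t\},\]
and it consists of subalgebras.

The derived algebra $\ggo_t'$ consists of the trace-free $X$ with image in
$\ell_t\otimes\RR^k$, whatever $\psi$ is. An equivalence between two of these
structures preserves every $\ggo_t'$. It cannot act on $\slg(2k,\RR)$ by
$X\mapsto-gX^{\mathsf T}g^{-1}$, since the images of the transposed elements
span $\RR^{2k}$. So it acts by conjugation with a matrix preserving every
$\ell_t\otimes\RR^k$, which has the form $\Id\otimes g$. Modulo scalars,
$\ggo_t$ acts on $(\RR^2/\ell_t)\otimes\RR^k$ through the line $\psi(\ell_t)$.
It follows that if $\psi_1,\psi_2$ give equivalent structures, then
$\psi_2=\lambda\,g\psi_1g^{-1}$ for some $\lambda\ne0$. The converse is seen by
rescaling $\RR^2$. The equivalence classes in this family are therefore those of
pairs of linearly independent trace-free $k\times k$ matrices, up to
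simultaneous conjugation and a common scalar.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AMT} D.~V.~Alekseevsky, C.~Medori and A.~Tomassini, \emph{Homogeneous
para-K\"ahler Einstein manifolds}, arXiv:0806.2272.

\bibitem{AGT} A.~Andrada, A.~Garrone and A.~Tolcachier, \emph{Hypercomplex
structures on special linear groups}, arXiv:2408.14715.

\bibitem{AS} A.~Andrada and S.~Salamon, \emph{Complex product structures on Lie
algebras}, Forum Math. 17 (2005), 261--295; arXiv:math/0305102.

\bibitem{BGP} L.~Bedulli, A.~Gori and F.~Podest\`a, \emph{Homogeneous
hypercomplex structures and the Joyce's construction}, arXiv:1004.5238.

\bibitem{DT} G.~Dimitrov and V.~Tsanov, \emph{Homogeneous hypercomplex
structures I -- the compact Lie groups}, arXiv:1005.0172.

\bibitem{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem{IT} S.~Ivanov and V.~Tsanov, \emph{Complex product structures on some
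simple Lie groups}, arXiv:math/0405584.

\bibitem{J} D.~Joyce, \emph{Compact hypercomplex and quaternionic manifolds},
J. Differential Geom. 35 (1992), 743--761.

\bibitem{K} J.-L.~Koszul, \emph{Sur la forme hermitienne canonique des espaces
homog\`enes complexes}, Canad. J. Math. 7 (1955), 562--576.

\bibitem{On} A.~L.~Onishchik, \emph{Decompositions of reductive Lie groups},
Math. USSR-Sb. 9 (1969), 515--554.

\bibitem{Ri} R.~W.~Richardson, \emph{A rigidity theorem for subalgebras of Lie
and associative algebras}, Illinois J. Math. 11 (1967), 92--110.

\bibitem{Sn} D.~M.~Snow, \emph{Invariant complex structures on reductive Lie
groups}, J. Reine Angew. Math. 371 (1986), 191--215.

\bibitem{SSTV} Ph.~Spindel, A.~Sevrin, W.~Troost and A.~Van Proeyen,
\emph{Extended supersymmetric $\sigma$-models on group manifolds I}, Nuclear
Phys. B 308 (1988), 662--698.

\end{thebibliography}

\end{document}
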